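# The p-adic Deligne–Laumon theorem via Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazda proved that the direct images with compact support of an overconvergent F-isocrystal on a relative curve with étale boundary are overconvergent isocrystals exactly when the Swan conductor at infinity is locally constant. We give a short proof of this theorem and of its Monsky–Washnitzer version. The main step is linear algebra on a one-dimensional disc. The proof also covers a finite flat boundary, a case left open by Lazda.

## 1. Results

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\mathcal V$ and residue field $k$ of characteristic $p$. Fix a lift $\sigma$ to $K$ of a power of Frobenius. A *variety* is a separated $k$-scheme of finite type.

An overconvergent isocrystal is *F-able* if each of its irreducible constituents admits a Frobenius structure for some power of Frobenius. This includes every overconvergent F-isocrystal, since Frobenius permutes its constituents.

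A *family* over a variety $S$ consists of:

- a smooth proper relative curve $C\to S$, whose fibres may be disconnected;
- a closed subscheme $D\subset C$, finite and flat over $S$, such that $f:U=C\setminus D\to S$ is affine;
- an F-able overconvergent isocrystal $E$ on $U$.

For $s\in S$ and a geometric point $\bar s$ above it, put
$$\varphi_E(s)=\sum_{x\in D_{\bar s}}\mathrm{Sw}_x(E_{\bar s}),\qquad \psi_E(s)=\sum_{x\in D_{\bar s}}\big(\mathrm{rk}_x(E_{\bar s})+\mathrm{Sw}_x(E_{\bar s})\big).$$
Points are counted without multiplicity. Here $\mathrm{rk}_x$ is the rank near $x$, and $\mathrm{Sw}_x$ is the Christol–Mebkhout irregularity at $x$.

For perfect $k$ we use the category $D^{b,\dagger}_{\mathrm{hol},F}(S/K)$ of holonomic complexes [AC18, Abe18]. Let $\rho$ be Abe's embedding of F-able isocrystals into the heart of the constructible t-structure [Abe19, §3]. Let $D_{\rm isoc}(S)$ consist of the complexes whose constructible cohomology objects lie in the essential image of $\rho$.

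**Theorem A.** *Let $k$ be perfect, and consider a family over any variety $S$.*

1. *The function $\psi_E$ is constructible and lower semicontinuous.*
2. *We have $f_!\rho(E)\in D_{\rm isoc}(S)$ if and only if $\psi_E$ is locally constant.*

**Theorem B.** *Let $k$ be arbitrary, and consider a family over a smooth connected affine $S$. Let $A\to B$ be a lift of $f$ to Monsky–Washnitzer algebras, and let $M$ be the realisation of $E$ on $B$. The following are equivalent.*

1. *The function $\psi_E$ is constant.*
2. *The kernel and cokernel of $\nabla:M\to M\otimes\Omega^1_{B/A}$ are finitely generated over $A$, and they commute with every base change $A\to A'$ of Monsky–Washnitzer algebras.*

**Previous work.** The $\ell$-adic theorem is due to Deligne and Laumon [Lau81, Corollaire 2.1.2]. An early $p$-adic result of this kind is due to Kedlaya [Ked06b, Proposition 3.4.3].

When $D$ is étale over $S$, the difference $\psi_E-\varphi_E$ is locally constant. Theorems A and B are then Lazda's two main theorems [Laz21, Theorems 9.2 and 3.7], and his is the only proof of them that I know. It uses:

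- variation of irregularity and of break decompositions in families;
- unipotence over relative Robba rings, including a computation in algebraic K-theory;
- the cohomology of punctured tubes;
- a gluing argument with induction on the dimension of the base;
- a separate argument for completion along the base.

**What is new.** All five steps are replaced by Lemma 1 and Proposition 4 below. The deep results we quote are the index formula for a single curve, generic finiteness, and the formalism of arithmetic $\mathcal D$-modules. Lazda uses all of these too. We also allow $D$ to be finite flat, as in the $\ell$-adic theorem. This case was left open in [Laz21, Remark 9.3].

**The idea.** Add finitely many rows and columns to $\nabla$ so that it becomes invertible over a dense open set of the base. Over a disc inside a missing residue class the family is constant, so the enlarged operator reduces to a finite matrix. Overconvergence makes this matrix generically surjective, which gives semicontinuity. If the conductor is constant, the matrix is square, and Cramer's rule gives a common denominator for the inverse. The Gauss–Manin connection then removes that denominator from the cohomology.

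Adding rows and columns is a classical device of Fredholm theory; see [SZ07]. Constancy on tubes and topological splittings also appear in [Laz21, §6]. The passage to $\mathcal D$-modules in §6 follows [Laz21, §§1, 9]. No result of [Laz21] is assumed.

## 2. Standard inputs

An *MW algebra* is the generic fibre of a flat, weakly complete lift of a smooth affine variety, over a complete discretely valued field.

A *geometric point* of an MW algebra $A$ over $K$ is a continuous $K$-algebra map $A\to L$, where $L$ is complete and discretely valued, has algebraically closed residue field, and carries a Frobenius lift extending $\sigma$. Every point of the reduction of $A$ lies under a geometric point.

**(I1) Monsky–Washnitzer formalism** [MW68, vdP86, GK00, LS07].

- Morphisms of smooth affine varieties lift. A lift of a finite flat (respectively finite étale) morphism is finite flat (respectively finite étale).
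- Dagger algebras are noetherian, and $R\langle y\rangle^\dagger$ is flat over $R$. Finite modules satisfy Tate acyclicity and gluing.
- Relative de Rham cohomology carries the Gauss–Manin connection. A finite module with connection over an MW algebra is projective.
- Let $R$ be an MW algebra over an extension of $K$. If two maps $A\to R$ have the same reduction, then the two pullbacks of $[M\to M\otimes\Omega^1_{B/A}]$ are isomorphic complexes of $R$-modules.

The last statement is the crystal property. The two pullbacks of $B$ lift the same smooth algebra, so there is an $R$-isomorphism between them reducing to the identity [vdP86, §2.4]. The Taylor isomorphism of $E$ then identifies the two pullbacks of $M$.

**(I2) The index formula** [CM01, Corollaire 5.0-12]. The numbers $h^i(s)=\dim H^i_{\rm rig}(U_{\bar s},E_{\bar s})$ are finite, and
$$\chi(s):=h^0(s)-h^1(s)=\sum_Z\mathrm{rk}(E|_{Z\cap U_{\bar s}})\,(2-2g_Z)-\psi_E(s).$$
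Here $Z$ runs over the connected components of $C_{\bar s}$, and $g_Z$ is the genus. Irregularity is unchanged by dualising, and by extending the complete ground field [Meb02, Proposition 1.2-4].

By Stein factorisation, the sum over $Z$ is locally constant on $S$. So $\chi+\psi_E$ is locally constant, and **we work with $\chi$ from now on**.

**(I3) Generic finiteness on the affine line** [Ked06a, Theorem 7.3.3]. Let $S$ be smooth, connected and affine. The relative Monsky–Washnitzer cohomology of an overconvergent F-isocrystal on $\mathbb A^1_S$ is finitely generated over some dense principal open of $S$.

**(I4) Finite étale coordinates** [Ach17, Proposition 5.2.1], after [Ked05]. Over a field of characteristic $p$, an affine variety with an étale map to $\mathbb A^d$ has a finite étale map to $\mathbb A^d$.

**(I5) The open mapping theorem** [Sch02, §8]. Consider Hausdorff locally convex spaces that are inductive limits of increasing sequences of Banach spaces. A continuous linear bijection between two such spaces is an isomorphism. A continuous linear map from a Banach space to such a space factors continuously through one of the steps.

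## 3. Operators and base change

Let $R$ be a dagger algebra or an affinoid algebra over a complete extension of $K$. Write $R=\bigcup R_i$ as an inductive limit of Banach algebras. These are fringe algebras in the dagger case, and $R_i=R$ in the affinoid case.

The ring $R\langle y\rangle^\dagger$ consists of the series $\sum r_ny^n$ with $\|r_n\|_i\,\mu^n\to0$ for some $i$ and some $\mu>1$. We give it the inductive limit topology.

A continuous $R$-linear endomorphism $T$ of $R\langle y\rangle^\dagger$ is determined by its matrix, defined by $Ty^n=\sum_mT_{mn}y^m$. Applying (I5) to $K\langle y/\lambda\rangle$ shows that for every $\lambda>1$ there are $i$, $\mu>1$ and $c$ such that
$$\|T_{mn}\|_i\le c\,\lambda^n\mu^{-m}\qquad\text{for all }m,n.\tag{1}$$
Conversely, every matrix with this property defines a continuous endomorphism. A continuous homomorphism $R\to R'$ preserves the property. So $T$ has a *base change* $T_{R'}$, and base change respects sums and composition.

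Call an $R$-module *admissible* if it is the image of a continuous $R$-linear idempotent of $R\langle y\rangle^\dagger$. Interleaving coefficients shows that finite direct sums of admissible modules are admissible. In particular, finite projective modules over $R$ or over $R\langle y\rangle^\dagger$ are admissible.

An *operator* is a continuous $R$-linear map between admissible modules. Extending it by zero on the complementary summand gives it a matrix. Thus admissible modules and operators also have base changes.

**Lemma 1.** *Let $R$ be a dagger algebra, and let $d:P\to Q$ be an operator whose kernel $H^0$ and cokernel $H^1$ are finite projective. Then $d$ is the direct sum of an isomorphism of admissible modules and the zero map $H^0\to H^1$. In particular, its kernel and cokernel commute with every base change.*

*Proof.* Choose a linear section $e:H^1\to Q$. Algebraically, $dP$ is a direct summand of the flat module $Q$, so it is flat. Hence for every maximal ideal $\mathfrak m$ the map
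$$H^0/\mathfrak mH^0\longrightarrow P/\mathfrak mP\subset(R/\mathfrak m)\langle y\rangle^\dagger$$
is injective. By Nakayama's lemma, the functionals "coefficient of $y^n$" generate $\mathrm{Hom}_R(H^0,R)$.

So every linear form on $H^0$ extends continuously to $P$. The dual basis lemma then gives a continuous retraction $\ell:P\to H^0$. The map $(d,e):\ker\ell\oplus H^1\to Q$ is a continuous bijection, hence an isomorphism by (I5). ∎

**Lemma 2.** *Given a family, Zariski locally on $S$ and for all large $n$ there is a finite flat map $y:C\to\mathbb P^1_S$ with $y^{-1}(\infty)=nD$.*

*Proof.* The relative Cartier divisor $D$ meets every component of every fibre, so it is relatively ample. Since $D$ is finite over $S$, we may assume that $S$ is affine and $\mathcal O(D)|_D$ is trivial.

For large $n$ we have $H^1(C,\mathcal O((n-1)D))=0$. So a generator of $\mathcal O(nD)|_D$ lifts to a section $y$ of $\mathcal O(nD)$. The sections $1$ and $y$ have no common zero. The map they define is finite by ampleness, and it is flat because it is flat on fibres. ∎

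Call a family *prepared* if $S$ is smooth, connected and affine, and such a $y$ has been chosen. Lift $y$ to $B$. Then
$$P=M,\qquad Q=M\otimes_B\Omega^1_{B/A}$$
are finite projective over $A\langle y\rangle^\dagger$, and $\nabla:P\to Q$ is an operator.

For $A\to R$, write $H^0(R)$ and $H^1(R)$ for the kernel and cokernel of $\nabla_R$. If $R$ is an MW algebra, this is the usual relative cohomology of the pulled-back family, because $B\otimes_{A\langle y\rangle^\dagger}R\langle y\rangle^\dagger=B\otimes_A^\dagger R$. At a geometric point it is the rigid cohomology of the fibre.

**Lemma 3.** *For a prepared family and every sufficiently small dense principal open $V\subset S$, with MW algebra $A'$, the modules $H^i(A')$ are finite projective. The function $\chi$ is constant on $V$, equal to the difference of their ranks.*

*Proof.* A smooth affine curve has an étale coordinate near any finite set of closed points, by interpolation modulo the squares of their maximal ideals. So the generic fibre of $U$ is a union of two affine opens $U_1,U_2$, each étale over the affine line. By (I4), each of $U_1$, $U_2$ and $U_1\cap U_2$ is finite étale over the affine line.

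Spread these opens and maps out over a dense open of $S$. Push the irreducible constituents of $E$ forward along the three maps, and apply (I3). By Lemma 1, the resulting finiteness persists when the base shrinks.

The long exact sequences for extensions and the Mayer–Vietoris sequence now show that each $H^i(A')$ is finite. It is projective by (I1). The last assertion follows from Lemma 1. ∎

## 4. The main argument

**Proposition 4.** *Consider a prepared family over $S=\mathbb A^d_k$, where $d\ge1$. Let $\xi$ be the generic point, and write $A=K\langle x,t\rangle^\dagger$ with $x=(x_1,\dots,x_{d-1})$.*

*(a) We have $\chi(s)\ge\chi(\xi)$ for every $s\in S$.*

*(b) If $\chi$ is constant, then $H^0(A)$ and $H^1(A)$ are finitely generated.*

*Proof.* **Step 1: make $\nabla$ generically invertible.** Take $V$ and $A'$ as in Lemma 3. Let $a$ and $b$ be the ranks of $H^0(A')$ and $H^1(A')$, so that $\chi(\xi)=a-b$.

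Fix a maximal ideal $\mathfrak m$ of $A'$. Choose $a$ coefficient functionals on $P$ that give coordinates on $H^0(A')/\mathfrak m$. Choose $b$ elements of $Q$ that give a basis of $H^1(A')/\mathfrak m$; this is possible because $Q\to Q_{A'}/\mathfrak m$ is onto. We obtain operators $\ell:P\to A^a$ and $e:A^b\to Q$.

The induced maps $H^0(A')\to A'^a$ and $A'^b\to H^1(A')$ become isomorphisms after inverting some nonzero element of $A'$. Such an element can be scaled to have nonzero reduction, so it becomes a unit when $V$ shrinks. By Lemma 1, we may therefore assume that both maps are isomorphisms.

Put $\mathbf P=P\oplus A^b$ and $\mathbf Q=Q\oplus A^a$. The operator
$$\Phi:\mathbf P\to\mathbf Q,\qquad \Phi(v,w)=(\nabla v+e(w),\ \ell(v))$$
is defined over $A$ and is bijective over $A'$. By (I5), its inverse $\Psi$ over $A'$ is an operator.

Let $\omega_n\in\mathbf Q$ be the image of $y^n$ under an idempotent defining $\mathbf Q$. The $\omega_n$ span a dense submodule of every base change of $\mathbf Q$. The vectors $\Psi\omega_n$ are the columns of the matrix $(\Psi_{mn})$.

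Finally, write $V=\{\bar g\ne0\}$. After a substitution $x_i\mapsto x_i+t^{N_i}$, we may assume that $\bar g$ is monic in $t$. Lift it to a monic $g\in\mathcal V[x][t]$, so that $A'=A\langle g^{-1}\rangle^\dagger$.

**Step 2: restrict to a line.** Put $A_0=K\langle x\rangle^\dagger$, and let $z:A_0\to L$ be a geometric point. Choose lifts $t_1,\dots,t_r\in L$ of the distinct roots of $\bar g(\bar z,t)$. Specialising $x$ at $z$ maps $A'$ to the dagger algebra
$$\bigcup_{\theta<1}\mathcal O(X_\theta),\qquad X_\theta=\{\,|t|\le\theta^{-1},\ |t-t_j|\ge\theta\text{ for all }j\,\}.$$
Apply (1) to $\Psi$ with any one value of $\lambda$. It gives **a single $\theta<1$ such that all the columns $\Psi\omega_n$ specialise into $\mathcal O(X_\theta)\langle y\rangle^\dagger$**. We do not claim that $\Psi$ defines an operator over $\mathcal O(X_\theta)$.

The operator $\Phi$ and the idempotent defining $\mathbf P$ are defined on the connected affinoid $Y=X_\theta\cap\{|t|\le1\}$. By the identity principle, the relations
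$$\Psi\omega_n\in\mathbf P_{\mathcal O(Y)},\qquad \Phi(\Psi\omega_n)=\omega_n\tag{2}$$
hold on $Y$. We may take $\theta=|\pi|$ with $\pi$ in a finite extension $L'$ of $L$.

**Step 3: linear algebra on a disc.** Fix $j$, and let $s\in S$ be the point under $(z,t_j)$. Put
$$t=t_j+\pi\tau,\qquad R=L'\langle\tau\rangle^\dagger.$$
Since $|\pi|<1$, the resulting map $A\to R$ has the same reduction as the constant map with $t\mapsto t_j$. By the crystal property, (I2), and Lemma 1 over $L$, the module $H^i(R)$ is free of rank $h^i(s)$.

Lemma 1 over $R$ now writes $\nabla_R$ as the direct sum of an isomorphism and the zero map $R^{h^0(s)}\to R^{h^1(s)}$. That isomorphism is a block of $\Phi_R$. Use it to clear the other blocks in its row and column. Up to automorphisms of source and target, we obtain
$$\Phi_R=(\text{an isomorphism})\oplus\Theta,\qquad \Theta:R^{\,h^0(s)+b}\to R^{\,h^1(s)+a}.\tag{3}$$

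Let $G$ be the completion of the fraction field of $R$ for the Gauss norm. The circle $|\tau|=1$ lies in $Y$, so we can base change (2) to $G$. The image of $\Phi_G$ therefore contains every $\omega_n$, and so is dense. By (3), the finite matrix $\Theta_G$ is surjective. Hence
$$h^0(s)+b\ge h^1(s)+a,\qquad\text{that is,}\qquad \chi(s)\ge\chi(\xi).$$
Every point outside $V$ arises from some $z$ and $j$. This proves (a).

From now on assume that $\chi$ is constant. Then $\Theta$ is square and $\det\Theta\neq0$. So $\Phi_G$ is invertible, and $\Psi\omega_n=\Phi_G^{-1}\omega_n$ by (2). Cramer's rule applied to (3) gives, inside $G$,
$$\det\Theta\cdot\Psi_{mn}(z,t)\in R\qquad\text{for all }m,n.$$
By Weierstrass preparation, $\det\Theta$ is a unit times a polynomial $q_j\in L'[t]$. Thus $q_j\Psi_{mn}(z,t)$ extends analytically from the circle $|t-t_j|=\theta$ to the disc it bounds.

Put $\tilde q=\prod_jq_j\ne0$. Gluing these discs to $X_\theta$, we conclude:
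$$\tilde q(t)\,\Psi_{mn}(z,t)\ \text{ is analytic on the whole disc }|t|\le\theta^{-1},\text{ for all }m,n.\tag{4}$$

**Step 4: find a denominator in $A$.** Take $z$ over the generic point of $\mathbb A^{d-1}$. Specialisation at $z$ is then injective on $A_0$ and on $A'$, because it is injective on their reductions.

Let $N=\deg_tg$. Given $\lambda>1$, we have $|g-t^N|<|t^N|$ on the set $\{|x_i|\le\lambda_0,\ |t|=\lambda\}$ for $\lambda_0>1$ close enough to $1$. So each fringe algebra of $A'$ restricts continuously to such a set. Each $c\in A'$ therefore has a Laurent expansion
$$c=\sum_{i\in\mathbb Z}c_it^i,\qquad c_i\in A_0,$$
and $c\mapsto c^+=\sum_{i\ge0}c_it^i$ is a continuous map $A'\to A$. The expansion determines $c$: specialise at $z$ and use the identity principle on a suitable $X_\theta$. So $c=c^+$ whenever $c$ has no negative terms.

Consider polynomials $q=\sum_{\nu=0}^{\deg\tilde q}u_\nu t^\nu$. The condition that no $q\Psi_{mn}$ has negative terms is
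$$\sum_\nu u_\nu\,(\Psi_{mn})_{i-\nu}=0\qquad(i<0;\ m,n\ge0).$$
This is a homogeneous linear system in finitely many unknowns, with coefficients in the domain $A_0$. By (4) it has a nonzero solution in the field $L'\supset A_0$. It therefore has a nonzero solution in the fraction field of $A_0$, and hence in $A_0$.

This gives $0\ne q\in A$ with $q\Psi_{mn}=(q\Psi_{mn})^+$ for all $m,n$. By continuity of $c\mapsto c^+$, the matrix of $q\Psi$ satisfies (1) over $A$. Consequently $q\Psi(\mathbf Q)\subset\mathbf P$, and
$$q\,\mathbf Q\subset\Phi(\mathbf P).\tag{5}$$

**Step 5: remove the denominator.** The operator $\Phi$ is injective, since $\mathbf P\subset\mathbf P_{A'}$. So $\ell$ embeds $H^0(A)$ in $A^a$, and $H^0(A)$ is finitely generated.

Put $H=H^1(A)$ and
$$I=\{u\in A: uH\text{ is finitely generated}\}.$$
This is an ideal because $A$ is noetherian. By (5), $qH$ lies in the image of $e:A^b\to H$, so $q\in I$.

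Let $\partial$ be one of the coordinate derivations of $A$. It acts on $H$ by the Gauss–Manin connection. If $uH=\sum Ah_i$, then for every $h\in H$,
$$(\partial u)h=\partial(uh)-u\,\partial h\ \in\ \sum_i(Ah_i+A\,\partial h_i).$$
Hence $\partial I\subset I$. If $I$ lay in a maximal ideal, all derivatives of $q$ would vanish at that point, forcing $q=0$. So $1\in I$, and $H$ is finitely generated. ∎

## 5. Proof of Theorem B

We use the following observation. Given a prepared family over $S$ and a finite étale map $S\to\mathbb A^d$, the composite is a prepared family over $\mathbb A^d$. After lifting the map to MW algebras, the two families have the same complex $P\to Q$. The new function $\chi$ is the sum of the old one over the geometric fibres of $S\to\mathbb A^d$.

By Lemma 2 and (I4), we can cover $S$ by finitely many principal opens $S_\alpha$ that are finite étale over $\mathbb A^d$ and over which the family is prepared. Let $A_\alpha$ be their MW algebras.

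**(1) implies (2).** By the observation and Proposition 4(b), each $H^i(A_\alpha)$ is finitely generated. (If $d=0$, use Lemma 3.) It is therefore projective, and it commutes with every base change by Lemma 1.

Let $A\to R$ be a map of MW algebras, possibly the identity. Let $R_\alpha$ be the induced cover, and let $R_J$ denote its finite intersections. By base change, the modules $H^i(R_\alpha)$ glue to a finite $R$-module $N^i$ with $N^i\otimes_RR_J=H^i(R_J)$.

By Tate acyclicity, the de Rham complex over $R$ is resolved by the Čech double complex of the de Rham complexes over the $R_J$. Likewise, the Čech complex of the modules $H^i(R_J)$ resolves $N^i$. The spectral sequence of the double complex gives $H^i(R)=N^i$.

So $H^i(A)$ is finite. The map $H^i(A)\otimes_AR\to H^i(R)$ is an isomorphism, because it is one over each $R_\alpha$.

**(2) implies (1).** Each $H^i(A_\alpha)$ is finite, hence projective. By Lemma 1, $\chi$ is constant on each $S_\alpha$, and so on $S$. ∎

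**Lazda's formulation.** When $D$ is a disjoint union of sections, Lazda states (1) as constancy of the total irregularity of $M$ on the Berkovich spectrum of $A$. This is the same condition.

Indeed, let $v$ be a Berkovich point specialising to $s$. Over a common complete extension field, $v$ and a geometric point over $s$ give two points of one residue polydisc. The Taylor isomorphism of $E$ identifies the corresponding differential modules over the Robba ring. Irregularity is invariant under field extension, so the total irregularity at $v$ is $\varphi_E(s)$. Every $s\in S$ arises in this way.

## 6. Proof of Theorem A

Now $k$ is perfect. The function $\chi$ is compatible with base change in $S$.

### Part (1)

Every integral subvariety of $S$ has a dense open over which the family is prepared. So $\chi$ is constructible by Lemma 3.

It remains to prove $\chi(s)\ge\chi(\eta)$ when $s$ is a specialisation of $\eta\ne s$. By constructibility, we may take $s$ to be closed. Choose an integral curve in $\overline{\{\eta\}}$ that passes through $s$ and meets an open set on which $\chi=\chi(\eta)$. Pulling back to its normalisation reduces us to a smooth connected curve $S$ with generic point $\eta$.

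Shrink $S$ around $s$ so that $\chi$ is constant away from $s$, the family is prepared, and there is a finite étale map $S\to\mathbb A^1$, of degree $n$ say. In a geometric fibre through $s$, let $m\geq1$ be the number of points lying over $s$. The observation in §5 and Proposition 4(a) give
$$m\chi(s)+(n-m)\chi(\eta)\ge n\chi(\eta).$$
Hence $\chi(s)\ge\chi(\eta)$, as required.

### Part (2)

We use the following general facts about arithmetic $\mathcal D$-modules.

**(D1)** The functor $f_!$ commutes with ordinary pullback. Ordinary pullback is exact for the constructible t-structure and commutes with $\rho$. Membership in $D_{\rm isoc}$ is Zariski local, and can be checked after a proper surjective pullback. See [Abe18, 1.3.4, 2.3.22] and [Abe19, §3, especially Lemma 3.3].

**(D2)** On smooth varieties, $\rho$ is Caro's functor $\mathrm{sp}_+$ up to shift, and $\mathrm{sp}_+$ commutes with duality. So for smooth $S$, duality preserves $D_{\rm isoc}(S)$, and $f_!\rho(E)$ is dual to $f_+\mathrm{sp}_+E^\vee$ up to shift. See [Abe18, §1.1] and [AC18, §1].

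**(D3)** Let $S$ be smooth and affine, with smooth formal lift $\mathfrak S$. A holonomic complex on $S$ lies in $D_{\rm isoc}(S)$ if and only if its restriction to $\mathfrak S$ has $\mathcal O_{\mathfrak S,\mathbb Q}$-coherent cohomology. This is Caro's description of the image of $\mathrm{sp}_+$ ([Car11, CT12]; see [AC18, 1.2.14]), together with [Ber96, Proposition 4.1.4].

**(D4)** In the situation of (D3), let $\mathfrak f:\mathfrak C\to\mathfrak S$ be a smooth projective lift of $C\to S$. Let $\mathcal E$ be the direct image under specialisation of the realisation of $E$ on $(U,C,\mathfrak C)$. Then the restriction of $f_+\mathrm{sp}_+E$ to $\mathfrak S$ is
$$R\mathfrak f_*\big(\mathcal E\otimes\Omega^\bullet_{\mathfrak C/\mathfrak S}\big)[1].$$
To see this, embed $\mathfrak S$ in $\widehat{\mathbb A}^m$ and $\mathfrak C$ in $\widehat{\mathbb A}^m\times\widehat{\mathbb P}^N$. By definition, the restriction of $f_+$ is the direct image under the projection. Transitivity and the Berthelot–Kashiwara theorem [Car09, Théorème 2.11] identify the result with $\mathfrak f_+\mathcal E$. This is computed by the de Rham complex [Ber02, (4.3.6.3)].

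Recall from (I2) that $E$ and $E^\vee$ have the same function $\chi$.

**Necessity.** Suppose that $f_!\rho(E)\in D_{\rm isoc}(S)$. Then the Euler characteristic of its fibre at a closed point $s$ is given by a locally constant function on $S$. By (D1), and by (D2) and (D4) over the point $s$, this Euler characteristic is $\chi(s)$ up to a fixed sign. Since $\chi$ is constructible, it is locally constant.

**Sufficiency.** Suppose that $\chi$ is locally constant. By (D1) and de Jong's alterations [dJ96], we may assume that $S$ is smooth, and we may work Zariski locally. By (D2), after replacing $E$ by $E^\vee$, it suffices to prove that $f_+\mathrm{sp}_+E\in D_{\rm isoc}(S)$.

We first lift the curve. Apply Lemma 2 with $n$ so large that $\mathcal O(nD)$ is very ample and has no $H^1$ on the fibres. Embed $C$ in $\mathbb P^N_S$ by sections $X_0=1,\ X_1=y,\ X_2,\dots,X_N$. The normal bundle of each fibre is a quotient of $\mathcal O(nD)^{N+1}$, so its $H^1$ vanishes. Thus $S$ maps into the smooth locus of the Hilbert scheme of $\mathbb P^N_{\mathcal V}$.

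Embed $S$ in $\mathrm{Hilb}_k\times\mathbb A^m_k$ and lift its local equations. After shrinking, we obtain a smooth affine $\mathcal V$-scheme $\mathcal S$ lifting $S$, and a smooth projective curve $\mathcal C\subset\mathbb P^N_{\mathcal S}$ lifting $C$, on which $X_0,X_1$ have no common zero. These two sections define a finite lift of $y$.

Let $A$ and $B$ be the MW algebras of $\mathcal S$ and $\mathcal C\setminus\{X_0=0\}$. Let $\mathfrak f:\mathfrak C\to\mathfrak S$ be the formal completion of $\mathcal C\to\mathcal S$.

Take an affine open $\mathfrak T\subset\mathfrak S$, and put $R=\Gamma(\mathfrak T,\mathcal O_{\mathfrak S,\mathbb Q})$. In the generic fibre of $\mathfrak f^{-1}\mathfrak T$, the affinoids $\{|y|\le\lambda\}$ with $\lambda>1$ are cofinal among strict neighbourhoods of the tube of $U$. Therefore
$$R\Gamma\big(\mathfrak f^{-1}\mathfrak T,\ \mathcal E\otimes\Omega^\bullet_{\mathfrak C/\mathfrak S}\big)=[P_R\xrightarrow{\nabla_R}Q_R].$$
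By Theorem B, $H^i(A)$ is finite projective. By Lemma 1, the cohomology of this complex is $H^i(A)\otimes_AR$, functorially in $\mathfrak T$. So the complex in (D4) has coherent cohomology, and (D3) finishes the proof. ∎
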